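\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hW}{\widehat W}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\Y}{\mathbf Y}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\fit}{\tilde f_i}
\newcommand{\eit}{\tilde e_i}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\bf Young Wall Realizations of Crystal Bases\\ for All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
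We realize the crystal of every finite dimensional irreducible module over every simple Lie algebra as a set of Young walls, cut out by one Bruhat inequality for each column. We also determine all the other classical components of the Young wall crystals, at every level, and show that no local rule with boundedly many states describes them all.
\end{abstract}

\section*{Introduction}

A basic problem in crystal basis theory is to describe the crystal $B(\la)$ of a finite dimensional irreducible module over a simple Lie algebra $\g$ as a concrete set. Tableau models were found by Kashiwara and Nakashima \cite{KN} for the classical types, by Kang and Misra \cite{KM} for $G_2$, and by Littelmann \cite{Li1} through standard monomial theory. Littelmann's path model \cite{Li2,Li3} covers all types.

\vskip 3mm
For an affine Lie algebra $\hg\supset\g$, Kang \cite{Kang} realized level one crystals $B(\La)$ by {\it Young walls}. After the $0$-arrows are deleted, $B(\La)$ falls into {\it classical components}, each a copy of some $B(\la)$. Kang, Kim, Lee and Shin \cite{KKLS} raised the problem of characterizing these components. For $\g$ of type $A_n$, $B_n$, $C_n$ or $D_n$, they solved it for the copy of $B(\la)$ with the fewest blocks, using up to five families of conditions that depend on the type. Young walls have since been constructed for $C_n^{(1)}$ \cite{HKL}, for higher levels \cite{KL,FHKK} and for the exceptional affine types \cite{FHKS,HJKL,La}. These works realize the affine crystals. For words in the classical alphabets, Lecouvey's insertion algorithms \cite{Le1,Le2} decide recursively whether two elements lie in the same component.

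\vskip 3mm
This paper removes both restrictions of \cite{KKLS}, on the type and on the component.
\begin{itemize}
\item[(1)] For every simple $\g$, including $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$, and every $\la$, we characterize the copy of $B(\la)$ with the fewest blocks by a single condition on each column (Theorem \ref{thm:min}). The condition is the same in all types.
\item[(2)] We characterize every classical component, at every level, by a formula of Greene's type (Theorem \ref{thm:all}), and make it combinatorial for $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$ (Theorem \ref{thm:trails}).
\item[(3)] One would like a rule as in (1) for all components. We prove that none exists, already for $A_2^{(1)}$ at level one (Proposition \ref{prop:no}).
\end{itemize}

\vskip 3mm
The idea behind (1) is to view a wall as a Lakshmibai--Seshadri path and to keep only its final direction. When a column is attached to a level one wall, the new final direction turns out to depend only on the old one and on the column. In type $A_n^{(1)}$ the final direction was computed on the abacus by Ariki, Kreiman and Tsuchioka \cite{AKT}, and Jacon and Lecouvey \cite{JL} asked for such descriptions in other affine types. Our condition was suggested by \cite{AKT} and by the defining chains of standard monomial theory.

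\vskip 3mm
The general formula in (2) is a translation of a theorem of Biane, Bougerol and O'Connell \cite{BBO}, which involves the trails of Berenstein and Zelevinsky \cite{BZ}. Its explicit form is Greene's theorem \cite{Greene} in type $A_n$, and a folded version of that theorem in types $B_n$ and $C_n$. The new point is a closed description of the trails in type $D_n$, where cancellations occur. It uses decorated diagrams like those of R.~M.~Green \cite{Green}. The closest work we know is the algorithm for trails in \cite{KKN}; see also \cite{JK,NN} for path formulas in other type $D_n$ problems. For $F_4$ and $E_n$, the formula in (2) runs over a finite set defined by linear algebra, and we have no diagrammatic description of that set.

\section{Quantum affine algebras and Young walls}

We use the following notation.
$$\aligned
&\hg : \text{an affine Lie algebra with index set } I=\{0,1,\dots,n\}.\\
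&\g : \text{the simple Lie algebra obtained by deleting the node } 0.\\
&\al_i,\ h_i,\ \La_i,\ \delta : \text{simple roots, simple coroots, fundamental weights, null root.}\\
&\hW,\ W : \text{the Weyl groups of } \hg \text{ and } \g.\\
&(\ ,\ ) : \text{the invariant form, positive on real roots.}
\endaligned$$
The weight $\La_0$ has level one. The {\it classical part} of a weight is its restriction to $h_1,\dots,h_n$.

\vskip 3mm
Each Young wall model cited above is built on a perfect crystal $B$, whose elements are the possible columns up to vertical shift. Let $\La$ be a sum of fundamental weights having the level of $B$, and let $\Y(\La)$ be the set of reduced walls on the ground-state wall of weight $\La$. We call its elements simply {\it walls}. The operator $\fit$ adds an $i$-block, and
$$\wt Y=\La-\sum_{i} n_i(Y)\al_i,$$
where $n_i(Y)$ counts the $i$-blocks added to the ground-state wall. Let $b_\La$ be the element of $B$ with $\sum_i\vphi_i(b_\La)\La_i=\La$, and put $\La'=\sum_i\vep_i(b_\La)\La_i$. We do not need the shapes of the blocks, only the following fact.

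\begin{thm}[\cite{KMN,Kang,HKL,KL,FHKK,FHKS,HJKL,La}]\label{thm:wall}
We have $\Y(\La)\cong B(\La)$. Splitting off the right-most column is a bijection $\Y(\La)\to\Y(\La')\otimes B$ which commutes with all Kashiwara operators. It sends the ground-state wall to the ground-state wall tensored with $b_\La$.
\end{thm}

Write $y_0,y_1,\dots$ for the columns of $Y$ from right to left. Let $Y_k\in\Y(\La^{(k)})$ be the wall formed by $y_k,y_{k+1},\dots$, where $\La^{(0)}=\La$ and $\La^{(k+1)}=(\La^{(k)})'$. Thus $Y=Y_1\otimes y_0$. The operator $\fit$ acts on $Y_1$ if $\vphi_i(Y_1)>\vep_i(y_0)$ and on $y_0$ otherwise, and
\begin{equation}\label{eq:phi}
\vphi_i(Y)=\vphi_i(y_0)+\max\{0,\ \vphi_i(Y_1)-\vep_i(y_0)\}.
\end{equation}
Put $\wt y_k=\wt Y_k-\wt Y_{k+1}$. Modulo $\delta$, this is the weight of $y_k$ in $B$. It drops by $\al_i$ when $\fit$ acts on $y_k$, and is unchanged when $\fit$ acts on another column. We write $C(Y)$ for the classical component of $Y$.

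\vskip 3mm
By \cite[Proposition 11.4]{Kac},
\begin{equation}\label{eq:norm}
(\wt Y,\wt Y)\le(\La,\La),\quad\text{with equality if and only if } \wt Y\in\hW\La .
\end{equation}
In the case of equality $Y$ is called {\it extremal}, and it is the only wall of its weight.

The {\it Bruhat order} on $\hW\La$ is generated by $\sigma<s_\beta\sigma$, where $\beta$ is a positive real root and $(\sigma,\beta)>0$. Its least element is $\La$. The notation $\sigma\le\tau$ always includes the assertion that $\sigma$ lies in the orbit of $\tau$. The lifting property \cite[Chapter 2]{BB} gives, for $\sigma\le\tau$:
\begin{itemize}
\item[{\bf (B1)}] if $\tau(h_i)\le0$, then $s_i\sigma\le\tau$;
\item[{\bf (B2)}] if $\tau(h_i)<0$, then $\min\{\sigma,s_i\sigma\}\le s_i\tau$.
\end{itemize}

\vskip 3mm
By \cite{Li2,Li3,Kas}, $B(\La)$ is isomorphic to the crystal of Lakshmibai--Seshadri (LS) paths of shape $\La$. Such a path $\pi$ is piecewise linear on $[0,1]$, starts at $0$, has successive directions $\tau_1>\dots>\tau_s$ in $\hW\La$, and has weight $\pi(1)$. The local minima of $h(t)=\pi(t)(h_i)$ are integers. If $m=\min h$, then $\vep_i(\pi)=-m$ and $\vphi_i(\pi)=h(1)-m$. Let $t_0$ be the last time with $h=m$, and $t_1$ the first later time with $h=m+1$. Then $\fit$ applies $s_i$ to the directions on $[t_0,t_1]$ and keeps the others.

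Let $\kappa(Y)=\tau_s$ be the {\it final direction} of the path corresponding to $Y$. If $Y$ is extremal, then its path is straight and $\kappa(Y)=\wt Y$.

\begin{lem}\label{lem:key}
{\rm(a)} If $\vphi_i(Y)=0$ and $\sigma\le\kappa(Y)$, then $s_i\sigma\le\kappa(Y)$.

{\rm(b)} Let $\fit Y\ne0$. If $\vphi_i(Y)=1$ and $\kappa(Y)(h_i)>0$, then $\kappa(\fit Y)=s_i\kappa(Y)$. Otherwise $\kappa(\fit Y)=\kappa(Y)$. In particular, $\kappa(\fit Y)\ge\kappa(Y)$.
\end{lem}

\begin{proof}
In (a), $h$ attains its minimum at $1$. Hence $\kappa(Y)(h_i)\le0$, and (B1) applies.

In (b), the final direction changes exactly when $t_1=1$. This forces $\vphi_i(Y)=1$ and a positive final slope. Conversely, if these two conditions held with $t_1<1$, then the minimum of $h$ on $[t_1,1]$ would be a local minimum strictly between $m$ and $m+1$.
\end{proof}

\section{Realization of the Classical Components}

We begin with the components having the fewest blocks. For this part, $B$ has level one and $\hg$ is of one of the types
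\begin{equation}\label{eq:types}
A_n^{(1)},\ B_n^{(1)},\ D_n^{(1)},\ E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)},\ A_{2n-1}^{(2)},\ A_{2n}^{(2)},\ D_{n+1}^{(2)},\ E_6^{(2)},\ D_4^{(3)}.
\end{equation}
Every simple $\g$ occurs; in particular, $F_4\subset E_6^{(2)}$ and $G_2\subset D_4^{(3)}$. The four pairs treated in \cite{KKLS} are included.

In these types $B$ is a minuscule crystal, or the crystal of the highest short root of $\g$, possibly with one extra element \cite{Kang,BFKL,La}. Its graph has the following property. Every $i$-string has at most three elements, and the middle element of a $j$-string with three elements meets no arrow of another color. We call such a column {\it central of color $j$}; its weight is a multiple of $\delta$. All other columns are {\it plain}. To each column $y$ we attach an invertible affine map of the weight space:
$$T_y(\sigma)=\begin{cases}\sigma+\wt y&\text{if $y$ is plain},\\ s_j(\sigma-\al_j)+\wt y&\text{if $y$ is central of color $j$.}\end{cases}$$

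\begin{defi}
A {\it chain} for $Y\in\Y(\La)$ is a sequence of weights $\nu_k\in\hW\La^{(k)}$ such that $\nu_k=\La^{(k)}$ for large $k$ and
$$T_{y_k}^{-1}(\nu_k)\le\nu_{k+1}\qquad\text{for all } k\ge0 .$$
\end{defi}

Let $\la$ be a dominant integral weight for $\g$. A level one weight with classical part $\la$ is integral, and is $\hW$-conjugate to a unique dominant weight. Hence there are a unique fundamental weight $\La$ of level one and a unique $\xi\in\hW\La$ with classical part $\la$. Let $H_\la\in\Y(\La)$ be the extremal wall of weight $\xi$, and put $\xi_k=\wt\,(H_\la)_k$. Since $\la$ is dominant, $H_\la$ is a highest weight vector for $\g$. By \eqref{eq:norm}, every other wall in $\Y(\La)$ of classical weight $\la$ has more blocks. So $C(H_\la)$ is the copy of $B(\la)$ singled out in \cite{KKLS}.

\begin{thm}\label{thm:min}
Let $\hg$ be as in \eqref{eq:types} and let $\la$ be a dominant integral weight for $\g$. Let $Y(\la)$ be the set of walls $Y\in\Y(\La)$ such that

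{\bf (Y1)} $Y$ has as many $0$-blocks as $H_\la$;

{\bf (Y2)} $Y$ has a chain with $\nu_k\in W\xi_k$ for all $k$.

\noindent Then $Y(\la)=C(H_\la)$. In particular, there is an isomorphism of $U_q(\g)$-crystals
$$Y(\la)\stackrel{\sim}{\longrightarrow}B(\la),\qquad H_\la\longmapsto u_\la .$$
\end{thm}

Let $L_\la$ be the lowest weight vector of $C(H_\la)$. Every wall of the component lies between $H_\la$ and $L_\la$, and every wall between them satisfies (Y1). Thus (Y1) may be replaced by the requirement of \cite{KKLS} that $Y$ lie between $H_\la$ and $L_\la$. The next proposition shows that no search is needed in (Y2): one goes from left to right and takes the largest possible $\nu_k$ each time.

\begin{prop}\label{prop:chain}
Let $\hg$ be as in \eqref{eq:types} and $Y\in\Y(\La)$. Then $\kappa(Y)$ is the largest $\nu\in\hW\La$ with $T_{y_0}^{-1}(\nu)\le\kappa(Y_1)$. Consequently $(\kappa(Y_k))_{k\ge0}$ is a chain for $Y$, and every chain satisfies $\nu_k\le\kappa(Y_k)$.
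\end{prop}

\begin{example}
Let $\g=G_2$ with $\al_1$ short, and let $\la$ be the highest root. We suppress multiples of $\La_0$ and $\delta$. The columns other than $b_{\La_0}$ are $1<2<3<0<\bar3<\bar2<\bar1$. The weights of $1,2,3$ are $2\al_1+\al_2$, $\al_1+\al_2$, $\al_1$, and $0$ is central of color $1$. The wall $H_\la$ has $y_1y_0=12$.

Condition (Y1) excludes the component of $11$, which leaves the $22$ pairs with $y_1<y_0$ or $y_1=y_0=0$. We have $\nu_1=\wt y_1$, except that $\nu_1=\al_1$ if $y_1=0$. Condition (Y2) asks for a short root $\tau\le\nu_1$ such that $T_{y_0}(\tau)$ is a long root. The surviving pairs are
$$12,\ 13,\ 23,\ 20,\ 30,\ 00,\ 2\bar3,\ 3\bar3,\ 0\bar3,\ 3\bar2,\ 0\bar2,\ \bar3\bar2,\ \bar3\bar1,\ \bar2\bar1,$$
the $14$ elements of the adjoint crystal.
\end{example}

\vskip 5mm
We turn to arbitrary components. Now $\hg$ has any type and $B$ has any level. We assume that $B$ is multiplicity free as a $\g$-crystal, which is true in all the cited wall models.

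Realize each classical component of $B$ by LS paths for $\g$. Choose $M$ so that all these paths are linear between consecutive multiples of $1/M$. A column then gives $M$ successive displacement vectors, and they determine it as an element of $B$. For a minuscule $B$ we may take $M=1$, and the vector is the weight of the column. For all the level one crystals above, $M=2$ suffices.

Fix $N$, and let $Y$ be a wall for which $Y_N$ is the ground-state wall. Its {\it reading} $(x_1,\dots,x_m)$, with $m=MN+1$, consists of the classical part of $\La^{(N)}$ followed by the vectors of $y_{N-1},\dots,y_0$. The reading determines $Y$.

Let $\g^\vee$ be the Langlands dual of $\g$, with Chevalley generators $E_j$. Using the invariant form, we regard its simple roots $\al_j^\vee$ and fundamental weights $\omega_r^\vee$ as vectors in the weight space of $\g$.

\begin{defi}
An {\it $r$-trail} is a sequence $\gamma_0,\dots,\gamma_\ell$ of weights of the $\g^\vee$-module $V(\omega_r^\vee)$, from the lowest weight to the highest, such that $\gamma_p-\gamma_{p-1}=\al_{j_p}^\vee$ and $E_{j_\ell}\cdots E_{j_1}$ does not kill the lowest weight vector. Put
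$$G_r(x_1,\dots,x_a)=\max\ \sum_{b=1}^a(\gamma_{p_b},x_b),$$
the maximum being over all $r$-trails and all $0\le p_1\le\dots\le p_a\le\ell$.
\end{defi}

The set of trails is finite and depends only on $\g$.

\begin{thm}\label{thm:all}
Let $H,Y\in\Y(\La)$ have readings $(z_b)$ and $(x_b)$ for the same $N$. Then $H$ is a highest weight vector for $\g$ if and only if all the sums $z_1+\dots+z_a$ are dominant. In this case $C(H)\cong B(z_1+\dots+z_m)$, and $Y\in C(H)$ if and only if
$$G_r(x_1,\dots,x_a)=(\omega_r^\vee,\ z_1+\dots+z_a)\qquad(1\le r\le n,\ 1\le a\le m).$$
\end{thm}

To make $G_r$ explicit, use the usual orthonormal vectors $\epsilon_j$ and put $\epsilon_{\bar j}=-\epsilon_j$. The {\it alphabet} is $1<\dots<n+1$ in type $A_n$, and $1<\dots<n<\bar n<\dots<\bar1$ in types $B_n$ and $C_n$. Its $r$-element subsets are compared entry by entry, and $\epsilon(S)=\sum_{c\in S}\epsilon_c$.

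In type $D_n$ we have $\al_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$ and $\al_n=\epsilon_{n-1}+\epsilon_n$. Consider vectors $\gamma_0,\dots,\gamma_\ell\in\{-1,0,1\}^n$ whose successive differences are simple roots. Write them as the rows of a matrix. Their {\it diagram} is a graph whose vertices are the zero entries. For each step $\gamma_{p-1}\to\gamma_p$ we draw the following edges.
\begin{itemize}
\item[(1)] If a coordinate is zero in both rows, join these two zeros.
\item[(2)] Two adjacent coordinates change, and each is zero in exactly one of the two rows. Join these two zeros, and {\it mark} the edge if the step is $\al_n$.
\end{itemize}
The diagram is a disjoint union of cycles and of paths whose ends lie in rows $0$ and $\ell$. A double edge counts as a cycle.

\begin{thm}\label{thm:trails}
{\rm(a)} In types $A_n$, $B_n$ and $C_n$,
$$G_r(x_1,\dots,x_a)=\max_{S_1\ge\dots\ge S_a}\ \sum_{b=1}^a(\epsilon(S_b),x_b),$$
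where the $S_b$ are $r$-element subsets of the alphabet. For $C_n$ and $r=n$, the right side is to be halved.

{\rm(b)} In type $D_n$ with $r\le n-2$, the $r$-trails are the sequences in $\{-1,0,1\}^n$ which lead from $-(\epsilon_1+\dots+\epsilon_r)$ to $\epsilon_1+\dots+\epsilon_r$ by simple roots and whose diagrams satisfy

{\bf (D1)} no path has both ends in row $0$;

{\bf (D2)} every cycle has an even number of marked edges.

{\rm(c)} In type $D_n$ with $r\ge n-1$, and in type $G_2$, every sequence of weights of $V(\omega_r^\vee)$ which leads from the lowest to the highest by simple roots of $\g^\vee$ is an $r$-trail.
\end{thm}

\begin{example}
Let $\g=D_4$. Attach the columns $4,\bar3,4,\bar4,4,3,4$, in this order, to the right of the ground-state wall of weight $\La_0$. In the highest wall of the component these columns become $1,2,1,2,3,1,3$, so $G_2=5$. A sequence passing through $(0,0,-1,1)$, $(0,0,0,0)$, $(0,0,1,1)$ would give the value $6$. Its diagram has a cycle with one marked edge. Thus (D2) cannot be dropped.
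\end{example}

\vskip 3mm
The conditions of Theorem \ref{thm:all} involve many columns at once, and this is unavoidable. Say that $C(H)$ has an {\it $s$-state rule} if there are sets $\Sigma_k$ with at most $s$ elements, and relations $R_k$, with the following property. A wall $Y$ having as many $0$-blocks as $H$ in every column lies in $C(H)$ if and only if there are $\nu_k\in\Sigma_k$ with $R_k(\nu_{k+1},y_k,\nu_k)$ for all $k$. The sets and relations may depend on $H$.

Theorem \ref{thm:min} gives a $|W|$-state rule for every $C(H_\la)$. Indeed, by Proposition \ref{prop:chain} we may take $\Sigma_k=\{\La^{(k)}\}$ when $(L_\la)_k$ is the ground-state wall, and $\Sigma_k=W\xi_k$ otherwise.

\begin{prop}\label{prop:no}
Let $\hg=A_2^{(1)}$. For every $s$, some classical component of $\Y(\La_0)$ has no $s$-state rule.
\end{prop}

\section{The Proofs of the Main Theorems}

Until the end of the proof of Theorem \ref{thm:min}, $\hg$ is as in \eqref{eq:types} and $\La=\La_a$ has level one. The first assertion of Proposition \ref{prop:chain} amounts to two statements:

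(1) $T_{y_0}^{-1}(\kappa(Y))\le\kappa(Y_1)$.

(2) If $\nu\in\hW\La$ and $T_{y_0}^{-1}(\nu)\le\kappa(Y_1)$, then $\nu\le\kappa(Y)$.

\noindent They are proved in Lemmas \ref{lem:one} and \ref{lem:two}, after some preparation.

\vskip 3mm
For a column $y$, define a level zero weight $\mu(y)$ modulo $\delta$ by $\mu(y)=\wt y$ if $y$ is plain, and $\mu(y)=\al_j$ if $y$ is central of color $j$. Suppose that $y=\fit z$. Put $p=1$ if $\vphi_i(z)=1$ and $p=0$ otherwise. Put $q=1$ if $\vep_i(z)=0$ and $q=0$ otherwise. Then
\begin{equation}\label{eq:local}
T_y=s_i^{\,p}\,T_z\,s_i^{\,q},\qquad \mu(y)=s_i^{\,p}\mu(z),\qquad \mu(z)(h_i)>0 .
\end{equation}
To see this, consider the three possibilities.
\begin{itemize}
\item If both columns are plain, then $p=q=1$ and $\wt y=s_i\wt z$.
\item If $y$ is central, then $(p,q)=(0,1)$ and $\wt z=\al_i+\wt y$. So $T_y(\sigma)=s_i\sigma+\al_i+\wt y=T_z(s_i\sigma)$.
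\item If $z$ is central, then $(p,q)=(1,0)$ and $\wt y=\wt z-\al_i$. So $s_iT_z(\sigma)=\sigma-\al_i+\wt z=T_y(\sigma)$.
\end{itemize}

Put $\mu=\mu(b_\La)$. It equals $\La-\La'$ or $\al_a$, so $\mu(h_j)\le0$ for $j\ne a$. For $\nu\in\hW\La$, let $w$ be the shortest element with $\nu=w\La$, and set $\hmu(\nu)=w\mu$.

\begin{lem}\label{lem:sign}
{\rm(a)} If $\nu(h_i)>0$, then $\hmu(s_i\nu)=s_i\hmu(\nu)$ and $\hmu(\nu)(h_i)\ge0$.

{\rm(b)} If $\hmu(\nu)(h_i)>0$, then $\nu(h_i)>0$.
\end{lem}

\begin{proof}
(a) The shortest element for $s_i\nu$ is $s_iw$, which gives the first claim. Put $h=w^{-1}h_i$. We must show that $\mu(h)\ge0$. Take a real weight $\rho$ of level one which is positive on all simple coroots, and put $v=(s_iw)^{-1}\rho-\La$. Then $v$ has level zero, and
$$v(h_j)=\rho(s_iwh_j)>0\quad(j\ne a),\qquad v(h)=-\rho(h_i)-\nu(h_i)<0 .$$
Let $K$ be the cone of level zero weights modulo $\delta$ that are nonnegative on all $h_j$ with $j\neq a$. It contains $-\mu$, and $v$ is in its interior.

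Unless $\hg=B_n^{(1)}$ and $a=n$, a diagram automorphism carries $a$ to $0$. Then $K$ is a Weyl chamber of $\g$, and the real coroot $h$ does not change sign on $K$. Hence $-\mu(h)\le0$.

In the remaining case $\mu=\al_n=\epsilon_n$. The coordinates of $v$ satisfy $v_1>\dots>v_n$ and $v_1+v_2<0$, so $-v_n>|v_j|$ for $j<n$. If $\mu(h)<0$, then $h$ acts on level zero weights as $-\epsilon_n\pm\epsilon_j$ or $-2\epsilon_n$. This gives $v(h)>0$, a contradiction.

(b) If $\nu(h_i)<0$, then (a) applied to $s_i\nu$ gives $\hmu(\nu)(h_i)\le0$. If $\nu(h_i)=0$, then $s_iw=ws_j$ and $w^{-1}h_i=h_j$ for some $j\ne a$. So $\hmu(\nu)(h_i)=\mu(h_j)\le0$.
\end{proof}

\begin{lem}\label{lem:one}
For every wall $Y=Y_1\otimes y$, we have
$$\hmu(\kappa(Y))=\mu(y)\quad\text{and}\quad T_y^{-1}(\kappa(Y))\le\kappa(Y_1).$$
\end{lem}

\begin{proof}
We use induction on the number of blocks. For the ground-state wall it suffices to check that $T_y(\La')=\La$. This is clear if $y$ is plain. If $y$ is central, then its color is $a$, $\La'=\La$ and $\wt y=0$, and indeed $s_a(\La-\al_a)=\La$.

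Now let $Y=\fit Z$, where the lemma holds for $Z=Z_1\otimes z$. Put $\nu=\kappa(Z)$ and $\tau=T_z^{-1}(\nu)$, so that $\tau\le\kappa(Z_1)$.

\vskip 2mm
{\bf (Case 1)} $\fit$ acts on $z$. Then $Y_1=Z_1$ and $\vphi_i(Z)=\vphi_i(z)$. By \eqref{eq:local} and Lemma \ref{lem:sign}(b), $\nu(h_i)>0$. So $\kappa(Y)=s_i^{\,p}\nu$ by Lemma \ref{lem:key}(b). Lemma \ref{lem:sign}(a) and \eqref{eq:local} now give
$$\hmu(\kappa(Y))=s_i^{\,p}\mu(z)=\mu(y),\qquad T_y^{-1}(\kappa(Y))=s_i^{\,q}\tau .$$
If $q=1$, then $\vphi_i(Z_1)\le\vep_i(z)=0$, and $s_i\tau\le\kappa(Z_1)$ by Lemma \ref{lem:key}(a).

\vskip 2mm
{\bf (Case 2)} $\fit$ acts on $Z_1$. Then $y=z$ and $\tau\le\kappa(Z_1)\le\kappa(Y_1)$, so we are done if $\kappa(Y)=\nu$. Otherwise $\kappa(Y)=s_i\nu$, $\nu(h_i)>0$ and $\vphi_i(Z)=1$. By \eqref{eq:phi}, $\vphi_i(y)=0$ and $\vphi_i(Z_1)=\vep_i(y)+1$.

The equality $\vphi_i(y)=0$ gives $\mu(y)(h_i)\le0$, while Lemma \ref{lem:sign}(a) gives $\mu(y)(h_i)\ge0$. Hence $\mu(y)(h_i)=0$. For both kinds of column, it follows that $\vep_i(y)=0$ and that $s_i$ commutes with $T_y$. Thus $\vphi_i(Y_1)=0$, and by Lemmas \ref{lem:sign}(a) and \ref{lem:key}(a),
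\[\hmu(s_i\nu)=s_i\mu(y)=\mu(y),\qquad T_y^{-1}(s_i\nu)=s_i\tau\le\kappa(Y_1).\qedhere\]
\end{proof}

\begin{lem}\label{lem:two}
Let $Y=Y_1\otimes y$, let $\tau\le\kappa(Y_1)$, and put $\nu=T_y(\tau)$. Then $(\nu,\nu)\le(\La,\La)$. If equality holds, then $\nu\le\kappa(Y)$.
\end{lem}

\begin{proof}
For the ground-state wall, $\tau=\La'$ and $\nu=\La$. Let $Y=\fit Z$, where the lemma holds for $Z=Z_1\otimes z$. We will find $\tau^\circ\le\kappa(Z_1)$ such that $\nu^\circ=T_z(\tau^\circ)$ satisfies one of the following:
$$\text{(i) } (\nu,\nu)<(\nu^\circ,\nu^\circ);\qquad \text{(ii) } \nu=\nu^\circ;\qquad \text{(iii) } \nu=s_i\nu^\circ \text{ and } \vphi_i(Y)=0 .$$
This suffices. The inequality follows at once. If equality holds, we are in (ii) or (iii), and $\nu^\circ\le\kappa(Z)\le\kappa(Y)$ by induction. In (iii) we conclude with Lemma \ref{lem:key}(a).

\vskip 2mm
{\bf (Case 1)} $\fit$ acts on $z$. Take $\tau^\circ=s_i^{\,q}\tau$. Since $q=1$ forces $\vphi_i(Z_1)=0$, we have $\tau^\circ\le\kappa(Z_1)$. By \eqref{eq:local}, $\nu=s_i^{\,p}\nu^\circ$, and $p=1$ forces $\vphi_i(Y)=0$. So (ii) or (iii) holds.

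\vskip 2mm
{\bf (Case 2)} $\fit$ acts on $Z_1$, so that $y=z$. If $\tau\le\kappa(Z_1)$, take $\tau^\circ=\tau$. Otherwise $\kappa(Y_1)=s_i\kappa(Z_1)>\kappa(Z_1)$ and $\vphi_i(Z_1)=1$. Hence $\vep_i(y)=0$ and $\vphi_i(Y_1)=0$. By (B2), we have $\tau(h_i)<0$ and $s_i\tau\le\kappa(Z_1)$. Take $\tau^\circ=s_i\tau$.

Put $\eta=\wt y$ if $y$ is plain, and $\eta=\wt y-\al_j$ if $y$ is central of color $j$. For every $\sigma$, the weights $T_y(\sigma)$ and $\sigma+\eta$ have the same norm. Therefore
$$(\nu^\circ,\nu^\circ)-(\nu,\nu)=-2\,\tau(h_i)\,(\al_i,\eta).$$
Since $\vep_i(y)=0$, we have $(\al_i,\eta)\ge0$; in the central case this is because $j\ne i$. If $(\al_i,\eta)>0$, then (i) holds. If $(\al_i,\eta)=0$, then $s_i$ commutes with $T_y$ and $\vphi_i(y)=0$, so (iii) holds by \eqref{eq:phi}.
\end{proof}

\noindent{\bf The Proof of Proposition \ref{prop:chain}:}\quad
Statements (1) and (2) follow from Lemmas \ref{lem:one} and \ref{lem:two}. Applying (1) to each $Y_k$ shows that $(\kappa(Y_k))$ is a chain. For any chain, $\nu_k=\kappa(Y_k)$ for large $k$. Then (2) gives $\nu_k\le\kappa(Y_k)$ for all $k$ by descending induction. \qed

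\vskip 5mm
\noindent{\bf The Proof of Theorem \ref{thm:min}:}\quad
We first show that if $Y=Y_1\otimes y$ is extremal, then so is $Y_1$. Put $\nu=\wt Y=\kappa(Y)$. By Lemma \ref{lem:one}, $\tau=T_y^{-1}(\nu)$ lies in $\hW\La'$. If $y$ is plain, then $\wt Y_1=\tau$. If $y$ is central of color $j$, then $\tau=s_j(\wt Y_1-\al_j)$, and $(\wt Y_1)(h_j)=\nu(h_j)\ge1$ by Lemmas \ref{lem:one} and \ref{lem:sign}(b). Hence
$$(\La',\La')=(\wt Y_1,\wt Y_1)-(\nu(h_j)-1)(\al_j,\al_j)\le(\wt Y_1,\wt Y_1),$$
and $Y_1$ is extremal by \eqref{eq:norm}. In particular, $\kappa((H_\la)_k)=\xi_k$ for all $k$.

Let $Y\in C(H_\la)$. Then (Y1) is clear, and $Y_k\in C((H_\la)_k)$ for all $k$. By Lemma \ref{lem:key}(b), $\kappa(Y_k)\in W\xi_k$. So the chain $(\kappa(Y_k))$ satisfies (Y2).

For the converse, let $Q$ be the span of $\al_1,\dots,\al_n$. We claim that for any wall $X$,
\begin{equation}\label{eq:dir}
\sigma\le\kappa(X)\ \text{and}\ \wt X\in\sigma+Q\quad\Longrightarrow\quad\text{all directions of $X$ lie in } W\sigma .
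\end{equation}
Indeed, each direction is reached from $\sigma$ by reflections, each of which subtracts a positive multiple of a positive real root. The weight of $X$ is a convex combination of the directions with positive coefficients. So none of these roots involves $\al_0$, and the reflections lie in $W$.

Now let $Y\in Y(\la)$. By Proposition \ref{prop:chain}, $\nu_0\le\kappa(Y)$. By (Y1), $\wt Y\in\xi+Q=\nu_0+Q$. So \eqref{eq:dir} gives $\kappa(Y)\in W\xi$. Let $X$ be the highest weight vector of $C(Y)$. By Lemma \ref{lem:key}(b), $\kappa(X)\in W\xi$. Applying \eqref{eq:dir} with $\sigma=\kappa(X)$, we see that all directions of $X$ lie in $W\xi$.

Since $\vep_i(X)=0$ for $i\neq0$, the first direction of $X$ is dominant for $\g$, and so it equals $\xi$. But $\xi$ is the least element of $W\xi$, and the directions decrease. Hence the path is straight, $\wt X=\xi$ and $X=H_\la$. \qed

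\vskip 5mm
For the next two proofs we recall the {\it Pitman transforms} of a continuous path $\pi$ starting at $0$ in the weight space of $\g$:
$$P_i\pi(t)=\pi(t)-\min_{s\le t}\,(\al_i^\vee,\pi(s))\,\al_i .$$
Let $P$ be their product along a reduced word for the longest element of $W$.

\begin{thm}[{\cite[Section 2 and Theorem 3.12]{BBO}}]\label{thm:BBO}
The map $P$ does not depend on the reduced word. If $\pi$ lies in the Littelmann crystal generated by a dominant integral path, then $P\pi$ is that dominant path. For every $\pi$,
$$(\omega_r^\vee,P\pi(t))=(\omega_r^\vee,\pi(t))-\min\ \sum_{p=1}^{\ell}(\al_{j_p}^\vee,\pi(t_p)),$$
where the minimum is over all $r$-trails and all $0\le t_1\le\dots\le t_\ell\le t$.
\end{thm}

\noindent{\bf The Proof of Theorem \ref{thm:all}:}\quad
For any vectors $x_1,\dots,x_m$, let $\pi$ be the polygonal path with $\pi(a)=x_1+\dots+x_a$. We claim that
\begin{equation}\label{eq:G}
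G_r(x_1,\dots,x_a)=(\omega_r^\vee,P\pi(a)).
\end{equation}
Take $t=a$ in Theorem \ref{thm:BBO}. The sum there is affine in $(t_p)$ on each polytope
$$\{t_1\le\dots\le t_\ell,\ \ c_p\le t_p\le c_p+1\}\qquad(c_p\in\mathbf Z).$$
These polytopes have integral vertices, so we may restrict to integers $t_p$. Setting $p_b=\#\{p\mid t_p<b\}$ gives a bijection from such sequences $(t_p)$ to the sequences $0\le p_1\le\dots\le p_a\le\ell$. We have $\gamma_{p_b}=\omega_r^\vee-\sum_{t_p\ge b}\al_{j_p}^\vee$, and hence
$$\sum_{b=1}^a(\gamma_{p_b},x_b)=(\omega_r^\vee,\pi(a))-\sum_{p}(\al_{j_p}^\vee,\pi(t_p)).$$
This proves \eqref{eq:G}.

By Theorem \ref{thm:wall}, $Y=u\otimes y_{N-1}\otimes\dots\otimes y_0$, where $u$ is a ground-state wall. It is the highest weight vector of a classical component isomorphic to $B(x_1)$. Concatenation of paths realizes the tensor product \cite{Li3}. So $C(Y)$ is isomorphic to the Littelmann crystal generated by the polygonal path $\pi$ of the reading of $Y$. Its highest weight vector is its unique dominant path. Applied to $H$, this proves the first two assertions.

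The operators $\eit$ never change the factor $u$. So the highest wall of $C(Y)$ has a reading for the same $N$, and its polygonal path is $P\pi$. This wall equals $H$ if and only if $P\pi(a)=z_1+\dots+z_a$ for all $a$. Now apply \eqref{eq:G}. \qed

\vskip 5mm
\noindent{\bf The Proof of Theorem \ref{thm:trails}:}\quad
(a) In types $A_n$ and $B_n$, the algebra $\g^\vee$ is $\mathfrak{sl}_{n+1}$ or $\mathfrak{sp}_{2n}$. Its vector representation $V$ has a basis indexed by the alphabet, in which the $E_j$ replace letters by their predecessors with coefficient $1$. The module $V(\omega_r^\vee)$ is generated by the lowest weight vector of $\bigwedge^rV$. Replacing a letter by its predecessor never reorders a wedge, so the $E_j$ have nonnegative matrices on $\bigwedge^rV$. Hence the $r$-trails are the weight sequences of the maximal descending chains of $r$-element subsets. Every descending chain extends to a maximal one, and the formula follows.

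The transform $P_i$ is unchanged when $\al_i$ is rescaled by a positive number. So $P$ is the same for $B_n$ and $C_n$, and the formula for $C_n$ follows from \eqref{eq:G}. The factor $\frac12$ arises because $\omega_n^\vee=\frac12(\epsilon_1+\dots+\epsilon_n)$ in type $C_n$.

\vskip 3mm
(b) Here $V(\omega_r^\vee)=\bigwedge^rV$, where $V$ has a basis $v_1,\dots,v_n,v_{\bar n},\dots,v_{\bar1}$. We normalize it so that, for $j<n$,
$$E_jv_{j+1}=v_j,\qquad E_jv_{\bar j}=v_{\overline{j+1}},$$
and $E_j$ kills the other basis vectors. Moreover $E_n=\theta E_{n-1}\theta$, where $\theta$ exchanges $v_n$ and $v_{\bar n}$. Put $u_j=v_j\wedge v_{\bar j}$. The exterior algebra has the basis $m_1\wedge\dots\wedge m_n$ with $m_j\in\{v_j,v_{\bar j},1,u_j\}$. The $j$-th coordinate of the weight is zero when $m_j=1$ or $m_j=u_j$. We call this zero {\it empty} or {\it full}, respectively.

For $j<n$, the operator $E_j$ acts only on $m_j\wedge m_{j+1}$. Its nonzero values are
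$$\aligned
v_{\bar j}&\mapsto v_{\overline{j+1}}, &\qquad v_{\bar j}\wedge u_{j+1}&\mapsto-\,u_j\wedge v_{\overline{j+1}},\\
v_{j+1}&\mapsto v_j, & u_j\wedge v_{j+1}&\mapsto-\,v_j\wedge u_{j+1},\\
v_{\bar j}\wedge v_{j+1}&\mapsto-\,u_j-u_{j+1}, & u_j,\ u_{j+1}&\mapsto v_j\wedge v_{\overline{j+1}}.
\endaligned$$
The values of $E_n$ follow from these and $\theta u_n=-u_n$.

Call an edge of kind (2) {\it horizontal} if its ends lie in the same row, and {\it slanted} otherwise. Apply $E_{j_\ell}\cdots E_{j_1}$ to $v_{\bar1}\wedge\dots\wedge v_{\bar r}$. By the table, the coefficient of $v_1\wedge\dots\wedge v_r$ is a signed sum over labelings of the vertices as empty or full. In these labelings row $0$ is empty, and the labels differ along horizontal edges and agree along all other edges. Up to a common sign, a labeling contributes a factor $-1$ for each full slanted edge, and a factor $-1$ for each marked edge whose end in coordinate $n$ is full. The sum is therefore a product over the connected components of the diagram.

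When we travel along a component, the vertical direction reverses exactly at the horizontal edges. So a path with both ends in row $0$ has an odd number of horizontal edges, and it admits no labeling. If there is no such path, then the $n-r$ zeros of row $0$ are joined to the $n-r$ zeros of row $\ell$. Each path then has exactly one labeling and contributes $\pm1$.

A cycle has an even number of horizontal edges, so it has two complementary labelings. Each edge of kind (2) changes the coordinate index by one, so a cycle has an even number of them. Hence it has an even number of slanted edges. If it has $k$ marked edges, it thus contributes $\pm(1+(-1)^k)$. The product is nonzero exactly when (D1) and (D2) hold.

\vskip 3mm
(c) If $\gamma$ and $\gamma+\al_j^\vee$ are weights, then $E_j$ is nonzero on the weight space of $\gamma$. This settles the modules with one dimensional weight spaces. There remains the adjoint module of $G_2$, where only the zero weight has higher multiplicity. A sequence reaches this weight at a simple coroot. No $E_j$ kills that vector, since the Cartan matrix has no zero entry. \qed

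\vskip 5mm
\noindent{\bf The Proof of Proposition \ref{prop:no}:}\quad
Let $m>s$ be a multiple of $3$, so that $\La^{(2m)}=\La_0$ for $\La=\La_0$. For $0\le c,d<m$, let $Y(c,d)\in\Y(\La_0)$ be obtained by attaching the columns
$$2^{c}\,1^{m-c}\,3^{d}\,2^{m-d}$$
to the right of the ground-state wall $\cdots123$. In type $A_n^{(1)}$, the numbers of $0$-blocks in the columns of a reduced wall are determined by the set of $k$ with $y_{k+1}<y_k$. This set is the same for all the $Y(c,d)$.

The wall $H=Y(0,0)$ is a highest weight vector, of weight $m(\epsilon_1+\epsilon_2)$. If $c\le d$, the tensor product rule gives $\tilde e_2^{\,c}\,\tilde e_1^{\,c}\,\tilde e_2^{\,d-c}\,Y(c,d)=H$. If $c>d$, more than $m$ of the attached columns equal $2$, so the weight of $Y(c,d)$ does not occur in $C(H)$. Thus $Y(c,d)\in C(H)$ if and only if $c\le d$.

Suppose that $C(H)$ has an $s$-state rule. Choose a sequence $(\nu_k)$ for each of the $m$ walls $Y(c,c)$. Two of these sequences, say for $c>d$, have the same $\nu_m$. Take the sequence of $Y(c,c)$ for $k\ge m$ and that of $Y(d,d)$ for $k\le m$. The result satisfies all the relations for $Y(c,d)$. Hence $Y(c,d)\in C(H)$, a contradiction. \qed

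\end{document}
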